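\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\att}{\mathit{att}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\type}{\mathit{type}}
\newcommand{\SG}{\mathrm{sg}}
\newcommand{\HRL}{\mathcal{HRL}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dec}{\textup{\textsc{Dec}}}
\newcommand{\EXPTIME}{\textup{EXPTIME}}
\newcommand{\E}{\textup{E}}
\newcommand{\on}{\mathit{on}}
\newcommand{\off}{\mathit{off}}
\newcommand{\Patch}{\mathfrak{P}}

\title[A Rice-Type Theorem for HRGs]{A Rice-Type Theorem and Tight Time Bounds \\ for Hyperedge Replacement Grammars}
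\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which pairs of hyperedge replacement languages can be told apart by a tractable property of the generated language. The answer depends only on their sets of profiles, where the profile of a hypergraph records its type, its Parikh vector and whether it has a node. If the two sets coincide, then every property that holds for one language and fails for the other is EXPTIME-hard. Otherwise, some polynomial-time property separates the languages. This extends a theorem of Pshenitsyn, in which the languages must differ in a single hypergraph. The result also holds for string-generating grammars, and it implies that the finiteness problem is EXPTIME-complete.

We further prove unconditional time bounds that are tight up to a constant factor in the exponent. On inputs of size $n$, all the hard properties above require time $2^{\Omega(n)}$. Membership of a fixed hypergraph with at least one node takes time $2^{\Theta(n)}$, and uniform membership takes time $2^{\Theta(n\log n)}$.
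\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

\emph{Hyperedge replacement grammars} (HRGs) are a standard context-free formalism for generating graphs and hypergraphs \cite{DrewesKH97,Engelfriet97,Habel92}. Those that generate only string graphs define the multiple context-free word languages \cite{EngelfrietH91}. Many questions about the language of an HRG are decidable, and this paper is about their complexity. Fix a finite alphabet $C$ and a class $\K$ of hyperedge replacement languages over $C$. We consider the following problem $\Dec(\K)$:
\begin{quote}
\textsc{Instance.} An HRG $\Gamma$ with terminal alphabet $C$.\\
\textsc{Question.} Does $L(\Gamma)$ belong to $\K$?
\end{quote}
As in \cite{Engelfriet97,Pshenitsyn}, attachment nodes and external nodes may repeat.

The \emph{profile} of a hypergraph consists of its type, the number of hyperedges with each label, and one bit saying whether it has a node. Some questions, such as emptiness, can be answered from the set of profiles of $L(\Gamma)$. They are in effect questions about the Parikh image of a context-free word grammar. Pshenitsyn showed that many other questions are hard \cite[Theorem~5]{Pshenitsyn}. In our terminology, his main result is this:
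\begin{quote}
Let $L\notin\K$ be a hyperedge replacement language, and let $L\cup\{Y\}\in\K$, where the hypergraph $Y$ has a node and has the same profile as some member of $L$. Then $\Dec(\K)$ is \EXPTIME{}-hard.
\end{quote}
This covers, for example, the question whether some generated graph is connected. It says nothing about properties that a single hypergraph cannot change, such as finiteness or bounded degree. We remove the restriction and prove a converse (\cref{theorem:main}):
\begin{quote}
If two hyperedge replacement languages have the same set of profiles, then $\Dec(\K)$ is \EXPTIME{}-hard for \emph{every} class $\K$ that contains exactly one of them. If their sets of profiles differ, then $\Dec(\K)$ is in P for some such class.
\end{quote}
Thus every property of the generated language is either \EXPTIME{}-hard or determined by profiles. For string languages, hardness persists when the input grammar is promised to be string-generating (\cref{theorem:strings}).

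We also measure how much time the hard problems need. The results are collected in \cref{table:results}. Here $n$ is the number of symbols in the input, and no complexity-theoretic assumption is used. The lower bound $2^{\Omega(n)}$ cannot be improved in general, because membership of a fixed hypergraph attains it.

\begin{table}[h!]
\centering
\begin{tabular}{|l|l|l|}
\hline
Problem & Known & This paper\\
\hline\hline
$\Dec(\K)$, $\K$ not & \EXPTIME{}-hard for & \EXPTIME{}-hard for all $\K$,\\
determined by profiles & $\K$ as above \cite{Pshenitsyn} & time $2^{\Omega(n)}$ (\cref{theorem:main})\\
\hline
finiteness & decidable \cite{Habel92} & \EXPTIME{}-complete\\
 & & (\cref{corollary:finiteness})\\
\hline
membership of a fixed & \EXPTIME{}-complete & time $2^{\Theta(n)}$\\
hypergraph with a node & \cite{Pshenitsyn} & (\cref{corollary:fixed})\\
\hline
uniform membership & \EXPTIME{}-complete & time $2^{\Theta(n\log n)}$\\
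 & \cite{Pshenitsyn} & (\cref{theorem:upper,theorem:lower})\\
\hline
\end{tabular}
\caption{Decision problems for HRGs.}
\label{table:results}
\end{table}

The obstacle in the main theorem is that the gadget of \cite{Pshenitsyn} alters only a bounded part of a hypergraph. To alter an unbounded part one needs many copies of it, and the copies act independently. So we do not pass from one language to the other directly. Given $L$, let $B(L)$ be obtained by gluing all nodes of each member of $L$ together; this language depends only on the profiles of $L$. We place a gadget at every node, which may or may not glue it to a chosen node. On negative instances all gadgets take a default action, and we obtain $L$ or $B(L)$, depending on the default. On positive instances we obtain a language of partial gluings, \emph{which is the same for both defaults}. A class that separates $L$ from $B(L)$ must separate this third language from one of them.

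\subsection*{Related Work}

The closest work is \cite{Pshenitsyn}. Our gadget is the hypergraph assembling construction of that paper, which builds on a hardness result of Kaji, Nakanishi, Seki and Kasami \cite{KajiNSK94}. We change it only to make its size linear. Earlier, Wanke \cite{Wanke94} proved \EXPTIME{}-completeness of connectivity problems for context-free graph languages. Decidability of boundedness problems for HRGs is due to Habel, Kreowski and Vogler \cite{HabelKV91}. Complexity-theoretic analogues of Rice's theorem are known in other settings, for instance for graphs represented by circuits \cite{GamardGGOPT26}.

Our membership algorithm combines two known ideas. One is to test connectivity by counting cuts modulo~$2$ \cite{CyganNPPRW11}. The other is to keep only a linear basis of partial solutions \cite{BodlaenderCKN15,Seidl90}. Deriving unconditional lower bounds from the time hierarchy theorem by size-efficient reductions is also a classical method; see e.g.~\cite{AdachiIK84}.

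\subsection*{Structure of the Paper}

\Cref{section:preliminaries} fixes notation. \Cref{section:switches} constructs the gadget. \Cref{section:upper,section:lower} contain the upper and lower bounds for uniform membership. \Cref{section:rice}, whose main theorem needs only \cref{section:preliminaries,section:switches}, proves the Rice-type results and derives their consequences. \Cref{section:conclusion} lists what remains open.

\section{Preliminaries}\label{section:preliminaries}

We write $[k]$ for $\{1,\dots,k\}$. The definitions of hypergraphs and grammars agree with \cite{Pshenitsyn}. A \emph{typed alphabet} is a finite set in which every label $c$ is given a finite set $\type(c)$ of \emph{selectors}.

\begin{definition}[Hypergraph]
A \emph{hypergraph} $H$ over a typed alphabet $C$ consists of finite sets $V_H$ of nodes and $E_H$ of hyperedges, a labelling $\lab_H:E_H\to C$, an attachment function $\att_H(e):\type(e)\to V_H$ for each $e\in E_H$, and an external function $\ext_H:\type(H)\to V_H$. Here $\type(e)=\type(\lab_H(e))$, and $\type(H)$ is a finite set of selectors. None of the functions has to be injective. The nodes in the range of $\ext_H$ are \emph{external}.
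\end{definition}

A hyperedge of type $\{1,2\}$ is an \emph{edge}, directed from its first attachment node to its second. The \emph{handle} $c^\bullet$ has the node set $\type(c)$ and one $c$-labelled hyperedge, and both its attachment function and its external function are the identity. The \emph{string graph} $\SG(w)$ is a directed path spelling the word $w$, with $\ext(1)$ at its beginning and $\ext(2)$ at its end.

\begin{definition}[Hyperedge replacement grammar]
If $e\in E_H$ and $\type(e)=\type(D)$, then $H[e/D]$ is obtained from $H$ by deleting $e$, adding a disjoint copy of $D$, and identifying $\att_H(e)(\sigma)$ with $\ext_D(\sigma)$ for all $\sigma\in\type(e)$. The external function is inherited from $H$.

An \emph{HRG} $\Gamma$ has disjoint typed alphabets $N$ of nonterminals and $T$ of terminals, a start symbol $S\in N$, and finitely many productions $A\to D$, where $A\in N$ and $D$ is a hypergraph over $N\cup T$ of type $\type(A)$. A production is applied by replacing an $A$-labelled hyperedge by $D$. The language $L(\Gamma)$ consists of the hypergraphs over $T$ derivable from $S^\bullet$, taken up to isomorphism. The class of all such languages with $T=C$ is denoted by $\HRL(C)$.
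\end{definition}

The order of replacements is immaterial, so derivations can be described by trees \cite{DrewesKH97,Engelfriet97}. The \emph{yield} of a derivation tree is the disjoint union of the right-hand sides used in it, with the nonterminal hyperedges deleted and all prescribed identifications made.

An HRG is \emph{string-generating} if it generates only string graphs. It is \emph{repetition-free} if, in every right-hand side, the external function and the attachment functions of nonterminal hyperedges are injective. In that case, two distinct nodes of a right-hand side remain distinct in the yield.

\begin{definition}[Size and width]
Let
\begin{align*}
|H|&=|V_H|+|\type(H)|+\sum_{e\in E_H}(1+|\type(e)|),\\
|\Gamma|&=\sum_{c\in N\cup T}(1+|\type(c)|)+\sum_{A\to D}(1+|D|).
\end{align*}
The \emph{width} of $\Gamma$ is the maximum of the numbers $|\type(A)|$ for $A\in N$ and $|V_D|$ for right-hand sides $D$. It is at most $|\Gamma|$.
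\end{definition}

An input of size $n$ is written with $O(\log n)$ bits per name. Time is measured on deterministic multitape Turing machines. A problem \emph{requires time $2^{\Omega(f(n))}$} if, for some $\epsilon>0$, it is not decidable in time $O(2^{\epsilon f(n)})$.

\begin{definition}[Profile]
The \emph{Parikh vector} $\Psi(H)\in\mathbb N^C$ counts the hyperedges of $H$ with each label. The \emph{profile} of $H$ is
\[
\pi(H)=\bigl(\type(H),\,\Psi(H),\,\min(1,|V_H|)\bigr).
\]
We put $\pi(L)=\{\pi(H)\mid H\in L\}$. A class $\K$ \emph{separates} two languages if it contains exactly one of them. A class $\K\subseteq\HRL(C)$ is \emph{non-Parikh} if it separates some $L_1,L_2\in\HRL(C)$ with $\pi(L_1)=\pi(L_2)$.
\end{definition}

The last coordinate of $\pi(H)$ carries information only if $H$ and all its hyperedges have the empty type.

Our reductions start from alternating Turing machines. It is convenient to keep the head at cell $0$ and to rotate the tape instead.

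\begin{definition}[Cyclic machine]
A \emph{cyclic machine} has a finite set $Q$ of states, a finite tape alphabet $\Lambda$, and finitely many rules
\begin{equation}\label{equation:rule}
(q,\gamma)\to(q_1,\gamma_1,d_1),\dots,(q_t,\gamma_t,d_t)
\end{equation}
with $0\le t\le 2$, $q,q_i\in Q$, $\gamma,\gamma_i\in\Lambda$ and $d_i\in\{-1,0,1\}$. A \emph{configuration} is a pair $(q,u)$ with $u:\mathbb Z_s\to\Lambda$ for some $s\ge1$; we write $u$ as the word $u(0)\dots u(s-1)$. Rule \eqref{equation:rule} \emph{applies} to $(q,u)$ if $u(0)=\gamma$. Its \emph{successors} are then the configurations $(q_i,u_i)$, where
\begin{equation}\label{equation:successor}
u_i(j)=\begin{cases}\gamma_i&\text{if } j+d_i=0 \text{ in }\mathbb Z_s,\\ u(j+d_i)&\text{otherwise.}\end{cases}
\end{equation}
Inductively, a configuration is \emph{accepting} if some rule applies to it and all the successors under this rule are accepting.
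\end{definition}

Let $\E$ be the class of subsets of $\{0,1\}^\ast$ decidable in time $2^{O(m)}$ on words of length $m$. It is closed under complement. We use two classical facts.
\begin{enumerate}
\item[(F1)] For every $\A\in\E$ there is a cyclic machine with a state $q_0$ and tape symbols $0,1,{\vdash},{\dashv},\square$ such that, for all $x\in\{0,1\}^\ast$ and $j\ge0$, the configuration $(q_0,{\vdash}x{\dashv}\square^j)$ is accepting iff $x\in\A$.
\item[(F2)] Some language $\A_0\in\E$ is not decidable in time $O(2^m)$.
\end{enumerate}
Fact (F1) restates the equality of $\E$ and alternating linear space \cite{ChandraKS81}. By tape compression, the alternating machine can be assumed to stay between the end markers, and its branching can be made binary. Each existential move becomes a rule with $t=1$, each universal branching becomes one rule, and accepting states get rules with $t=0$. Fact (F2) is a case of the time hierarchy theorem \cite{HartmanisS65}.

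\section{On Switches in HRGs}\label{section:switches}

Call a hypergraph a \emph{partition} if it has no hyperedges and all its nodes are external. Replacing a hyperedge by a partition deletes the hyperedge and glues some of its attachment nodes. The next lemma provides a \emph{switch}: a grammar that can always act as one partition, and can act as another exactly when a given computation accepts.

\begin{lemma}\label{lemma:switch}
Fix $\A\in\E$ and partitions $X,Y$ of the same nonempty type $J$. Given $x\in\{0,1\}^\ast$, one can construct in polynomial time an HRG $Z_x$ of size $O(|x|+1)$, without terminal labels, such that
\[
L(Z_x)=\begin{cases}\{X,Y\}&\text{if }x\in\A,\\ \{X\}&\text{if }x\notin\A.\end{cases}
\]
\end{lemma}

As in \cite{Pshenitsyn}, we go through \emph{linear context-free rewriting systems} (LCFRSs). In an LCFRS, each nonterminal $A$ has a finite set $I(A)$ of \emph{components} and derives tuples of words indexed by $I(A)$. A rule $A\to f[A_1,\dots,A_t]$ specifies, for each component of $A$, a word over the terminals and the variables $y_{i,\kappa}$, where $i\in[t]$ and $\kappa\in I(A_i)$. Each variable occurs exactly once in these words taken together. Substituting tuples derived from $A_1,\dots,A_t$ for the variables gives a tuple derived from $A$. The start symbol has one component. The size of a rule is its number of components plus the total length of its words, and the size of an LCFRS is the total size of its rules.

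The following is a linear-size version of \cite[Proposition~3]{Pshenitsyn}. We retain two ideas from there and from \cite{KajiNSK94}: components are tested for emptiness, and unwanted variables are collected in an extra component.

\begin{proposition}\label{proposition:lcfrs}
Fix $\A\in\E$. Given $x$, one can construct in polynomial time an LCFRS $G_x$ over $\{a,b\}$ of size $O(|x|+1)$ that generates the word $a$, does not generate the empty word, and generates a word starting with $b$ iff $x\in\A$.
\end{proposition}

\begin{proof}
Take the machine from (F1), and let $u_x={\vdash}x{\dashv}$ and $s=|x|+2$. Every state is a nonterminal with the set of components $(\mathbb Z_s\times\Lambda)\cup\{\on,\off\}$. For each machine rule \eqref{equation:rule}, introduce a rule $q\to f[q_1,\dots,q_t]$ with the following components. Products denote concatenation in any fixed order, and empty products are the empty word $\varepsilon$.
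\begin{itemize}
\item Component $(j,\delta)$ with $j\ne0$ is $\prod_{i=1}^t y_{i,(j-d_i,\delta)}$.
\item Component $(0,\delta)$ is $\varepsilon$ if $\delta=\gamma$, and $a$ otherwise.
\item Component $\on$ is $\prod_{i=1}^t y_{i,\on}\,y_{i,(-d_i,\gamma_i)}$.
\item Component $\off$ is $\prod_{i=1}^t\bigl(y_{i,\off}\prod_{\delta\ne\gamma_i}y_{i,(-d_i,\delta)}\bigr)$.
\end{itemize}
Every variable occurs exactly once.

For $u:\mathbb Z_s\to\Lambda$, put $R(u)=\{\on\}\cup\{(j,u(j))\mid j\in\mathbb Z_s\}$. By \eqref{equation:successor}, the variables occurring in the components from $R(u)$ are precisely the $y_{i,\kappa}$ with $\kappa\in R(u_i)$. A terminal occurs in these components iff $u(0)\ne\gamma$. Hence a tuple $f(\tau_1,\dots,\tau_t)$ is empty on all of $R(u)$ iff $u(0)=\gamma$ and each $\tau_i$ is empty on all of $R(u_i)$. Induction on derivations in one direction, and on the definition of acceptance in the other, gives
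\[
(q,u)\text{ is accepting}\iff q\text{ derives a tuple that is empty on }R(u).
\]

Add a start symbol $S$ with two rules. The first produces the word $a$. The second is $S\to g[q_0]$, whose only component is
\[
\Bigl(\prod_{\kappa\in R(u_x)}y_{1,\kappa}\Bigr)\;b\;\Bigl(\prod_{\kappa\notin R(u_x)}y_{1,\kappa}\Bigr).
\]
Tuples derived from states contain no $b$. So some generated word starts with $b$ iff $(q_0,u_x)$ is accepting. The number of rules does not depend on $x$, and each rule has size $O(s)$.
\end{proof}

\begin{proof}[Proof of \cref{lemma:switch}]
We follow the proofs of Theorems~3 and~5 in \cite{Pshenitsyn}. Give $a$ and $b$ the type $J\times\{1,2\}$. The \emph{$J$-string} of a word $c_1\dots c_l$ has nodes $v_{j,\theta}$ for $0\le j\le l$ and $\theta\in J$. Its $j$-th hyperedge is labelled $c_j$, with $(\theta,1)$ attached to $v_{j-1,\theta}$ and $(\theta,2)$ attached to $v_{j,\theta}$. Its external function sends $(\theta,1)$ to $v_{0,\theta}$ and $(\theta,2)$ to $v_{l,\theta}$.

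Translate $G_x$ into an HRG as follows. A nonterminal $A$ receives the type $I(A)\times J\times\{1,2\}$. For a rule $A\to f[A_1,\dots,A_t]$, take the disjoint union of the $J$-strings of its component words, treating variables as letters and tagging each external selector with its component. For each $i$, merge the hyperedges of the variables $y_{i,\kappa}$ into a single $A_i$-labelled hyperedge, whose selector $(\kappa,\theta,p)$ is attached where the selector $(\theta,p)$ of $y_{i,\kappa}$ was. Replacement now performs substitution of words for variables. By induction, $A$ derives exactly the tagged disjoint unions of $J$-strings that represent its tuples. Dropping the tag at $S$, we obtain an HRG of size $O(|x|+1)$ that generates the $J$-strings of the words of $G_x$.

Fix $\theta_0\in J$. Make $a$ a nonterminal with one production $a\to H_a$, where $H_a$ is the partition with node set $V_X$ and
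\[
\ext_{H_a}(\theta,1)=\ext_X(\theta),\qquad \ext_{H_a}(\theta,2)=\ext_X(\theta_0).
\]
Define $b\to H_b$ in the same way from $Y$. Finally, add a start symbol of type $J$. Its only right-hand side is $S^\bullet$ with the external function changed to $\theta\mapsto(\theta,1)$.

Consider the $J$-string of a generated word $c_1\dots c_l$, where $l\ge1$, and replace its hyperedges from left to right. No new nodes appear. The first replacement glues the nodes $v_{0,\theta}$ according to $X$ if $c_1=a$, and according to $Y$ if $c_1=b$. It also glues every $v_{1,\theta}$ to $v_{0,\theta_0}$. For $j\ge2$, all nodes $v_{j-1,\theta}$ already coincide with $v_{0,\theta_0}$, so the $j$-th replacement merely glues every $v_{j,\theta}$ to this node too. The result is $X$ if $c_1=a$ and $Y$ if $c_1=b$. Now apply \cref{proposition:lcfrs}.
\end{proof}

\section{Upper Bounds}\label{section:upper}

The \emph{uniform membership problem} asks, given $\Gamma$ and $H$, whether $H\in L(\Gamma)$.

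\begin{theorem}\label{theorem:upper}
For an HRG $\Gamma$ of width $r$, whether $H\in L(\Gamma)$ can be decided in time
\[
(|V_H|+2)^{O(r)}\cdot2^{O(|H|)}\cdot|\Gamma|^{O(1)}.
\]
This is $2^{O(n\log n)}$ for $n=|\Gamma|+|H|$, and it is $2^{O(|\Gamma|)}$ for each fixed $H$.
\end{theorem}

The algorithm of \cite{Pshenitsyn} records which external nodes are glued in a derivation. There are $2^{\Theta(r\log r)}$ possibilities for this, even when $H$ has a single node. We work with vectors of dimension at most $2^r$ instead.

\begin{proof}
Reject if $\type(H)\ne\type(S)$. We may assume that every right-hand side has at most two hyperedges. Indeed, two hyperedges can be replaced by one with a fresh nonterminal label, attached to their distinct attachment nodes, together with a production that restores them. Repeating this takes polynomial time and does not increase the width.

A \emph{marking} of a terminal hypergraph $G$ is a triple $\mu=(\varphi,\psi,\rho)$ such that
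\begin{itemize}
\item $\varphi:V_G\to V_H$ is a map;
\item $\psi:E_G\to E_H$ is injective, preserves labels, and satisfies $\varphi\circ\att_G(e)=\att_H(\psi(e))$ for all $e\in E_G$;
\item $\rho:U\to V_G$ is defined on some $U\subseteq V_H$, and $\varphi\circ\rho$ is the identity on $U$.
\end{itemize}
The \emph{signature} of $\mu$ is $(\varphi\circ\ext_G,\psi(E_G),U)$. Its \emph{vector} $c(G,\mu)$ has a coordinate in $\mathbb F_2$ for each map $h:\type(G)\to\{0,1\}$, namely
\[
c(G,\mu)(h)=\bigl|\{g:V_G\to\{0,1\}\mid g\circ\ext_G=h,\ g\circ\rho=0\}\bigr|\bmod 2.
\]
Let $W(A,\sigma)$ be the linear span of the vectors $c(G,\mu)$, where $G$ is derivable from $A^\bullet$ and $\mu$ has the signature $\sigma$.

Suppose that $\mu$ has the signature $\sigma_H=(\ext_H,E_H,V_H)$. Then $\varphi$ is surjective, $\rho$ is injective, and the coordinates of $c(G,\mu)$ sum to $2^{|V_G|-|V_H|}\bmod2$. The sum is $1$ iff $|V_G|=|V_H|$, that is, iff $(\varphi,\psi)$ is an isomorphism. Conversely, every isomorphism gives such a marking with $\rho=\varphi^{-1}$. Since the sum of coordinates is linear, $H\in L(\Gamma)$ iff this sum is nonzero on some vector of a basis of $W(S,\sigma_H)$.

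It remains to compute the bases. Let $A\to D$ be a production with nonterminal hyperedges $e_1,\dots,e_t$, where $t\le2$. Let $G_0$ be $D$ without these hyperedges, and let $G=D[e_1/G_1]\dots[e_t/G_t]$. Call markings $\mu_i=(\varphi_i,\psi_i,\rho_i)$ of $G_i$, with signatures $(\chi_i,F_i,U_i)$ for $0\le i\le t$, \emph{compatible} if
\begin{itemize}
\item $\chi_i=\varphi_0\circ\att_D(e_i)$ for $1\le i\le t$;
\item the sets $F_i$ are pairwise disjoint, and so are the sets $U_i$.
\end{itemize}
A map on $V_G$ is the same thing as a tuple of maps on $V_{G_0},\dots,V_{G_t}$ that agree on the identified nodes. Hence compatible markings combine into a marking $\mu$ of $G$ with signature $(\chi_0,\bigcup_iF_i,\bigcup_iU_i)$. Every marking of $G$ arises in this way: restrict $\varphi$ and $\psi$ to the parts, and choose for each node $\rho(u)$ one preimage in one of the parts. The same description of maps on $V_G$ gives
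\begin{equation}\label{equation:multilinear}
c(G,\mu)(h)=\sum_{\substack{g:V_D\to\{0,1\}\\ g\circ\ext_D=h,\ g\circ\rho_0=0}}\ \prod_{i=1}^t c(G_i,\mu_i)\bigl(g\circ\att_D(e_i)\bigr).
\end{equation}
Once the production, the marking $\mu_0$ and the other signatures are fixed, \eqref{equation:multilinear} is a multilinear map of the vectors $c(G_i,\mu_i)$, $1\le i\le t$. By multilinearity, the family of spaces $W(A,\sigma)$ is closed under these maps. By induction on derivation trees, it is the least family of subspaces with this property.

Start with empty bases. In each round, apply all the maps to all tuples of current basis vectors, and add each result that Gaussian elimination shows to lie outside the corresponding span. Stop when a round adds nothing. Each nonterminal has at most $(|V_H|+1)^r2^{|H|}$ signatures, and each space has dimension at most $2^r$. Each $G_0$ has at most $(|V_H|+1)^r(|E_H|+1)^22^r$ markings, because $\rho_0$ is determined by $\varphi_0$ and its own range. The number of rounds is at most one more than the sum of the dimensions. So both the number of rounds and the cost of a round are within the stated bound.
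\end{proof}

\section{Lower Bounds}\label{section:lower}

When $H$ is a part of the input, the factor $\log n$ in \cref{theorem:upper} is necessary.

\begin{theorem}\label{theorem:lower}
The uniform membership problem for HRGs requires time $2^{\Omega(n\log n)}$, where $n=|\Gamma|+|H|$. This holds even if $H$ is a string graph over one letter and $\Gamma$ has two nonterminals and at most $27$ productions.
\end{theorem}

We regard the selectors of a hyperedge as registers whose values are nodes. Chain productions can copy such values, as observed in \cite[Section~3]{Pshenitsyn}. If there are many nodes, one register holds logarithmically many tape cells. We cannot afford a production for each rule of the resulting machine, so its rules are stored in registers too.

\begin{proof}
Take $\A_0$ from (F2) and its machine $\mathcal M$ from (F1). Let $x$ be an input of sufficiently large length $m$, and put $\ell=\lfloor\log_{|\Lambda|}\sqrt m\rfloor$, so that $\ell=\Theta(\log m)$.

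Pad ${\vdash}x{\dashv}$ with blanks and cut it into $s=\lceil(m+2)/\ell\rceil$ blocks of length $\ell$. Define a cyclic machine $\mathcal M'$ with tape alphabet $\Lambda^\ell$ and states $Q\times[\ell]$, where the second coordinate is the position of the head within its block. It has one rule for each rule \eqref{equation:rule} of $\mathcal M$, each position $p$, and each block containing $\gamma$ at position $p$. The $i$-th successor changes this letter to $\gamma_i$ and moves the position by $d_i$. It rotates the tape only if the head leaves the block. Then $\mathcal M'$ simulates $\mathcal M$ step by step and has $O(\sqrt m\log m)$ rules. Let $V$ be the disjoint union of its state set and its tape alphabet, and let $k=|V|=O(\sqrt m)$.

The \emph{shape} of a rule \eqref{equation:rule} of $\mathcal M'$ is $(d_1,\dots,d_t)$, and its \emph{row} is the tuple $(q,\gamma,q_1,\gamma_1,\dots,q_t,\gamma_t)$ of elements of $V$. There are at most $1+3+9=13$ shapes. For each shape that occurs, arrange the rows of its rules in a table. Let $\mathit{Reg}$ consist of a register $\mathit{st}$, registers $\mathit{cell}_j$ for $j\in\mathbb Z_s$, and one register for every entry of every table.

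Let $H=\SG(a^{k-1})$, and identify its node set with $V$. The grammar $\Gamma$ has a start symbol $S$ of type $\{1,2\}$, a nonterminal $A$ of type $\mathit{Reg}$, and the following productions.
\begin{enumerate}
\item \emph{Start.} The right-hand side for $S$ is $H$ with one additional $A$-labelled hyperedge. Its registers are attached to the nodes that spell out the initial configuration of $\mathcal M'$ and the tables.
\item \emph{Rotation}, one for each table. The right-hand side for $A$ has the node set $\mathit{Reg}$, the identity as its external function, and one $A$-labelled hyperedge. The attachment function shifts the rows of this table cyclically by one and fixes all other registers.
\item \emph{Step}, one for each table. Let $(d_1,\dots,d_t)$ be the shape of the table, and let $(\xi,\eta,\xi_1,\eta_1,\dots,\xi_t,\eta_t)$ be the registers of its first row. Take the node set $\mathit{Reg}$, the identity as the external function, and $t$ hyperedges labelled $A$. The attachment function of the $i$-th one fixes all table registers and is otherwise given by
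\[
\mathit{st}\mapsto\xi_i,\qquad
\mathit{cell}_j\mapsto\begin{cases}\eta_i&\text{if }j+d_i=0,\\ \mathit{cell}_{j+d_i}&\text{otherwise.}\end{cases}
\]
To obtain the right-hand side for $A$, identify the node $\mathit{st}$ with $\xi$ and the node $\mathit{cell}_0$ with $\eta$.
\end{enumerate}

The productions for $A$ create neither nodes nor terminal hyperedges. So every generated graph is a quotient of $H$, and it is isomorphic to $H$ iff no two distinct nodes of $V$ are glued during its derivation.

As long as no such gluing has happened, every $A$-labelled hyperedge holds a configuration of $\mathcal M'$ and a cyclic shift of each table. Rotations keep the configuration and can bring any row to the front. A step glues no distinct nodes iff the rule in the first row of its table applies to the configuration. In that case, it replaces the hyperedge by $t$ hyperedges holding the successors \eqref{equation:successor}. By induction, such a hyperedge can be eliminated without gluing distinct nodes iff its configuration is accepting. Therefore $H\in L(\Gamma)$ iff $x\in\A_0$.

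The construction takes polynomial time. There are at most $27$ productions, each of size $O(|\mathit{Reg}|+k)=O(m/\log m)$. Thus $n\log_2n\le cm$ for a constant $c$. An algorithm with running time $O(2^{(n\log_2n)/c})$ would decide $\A_0$ in time $O(2^m)$, contrary to (F2).
\end{proof}

\section{A Rice-Type Theorem for HRGs}\label{section:rice}

We now turn to arbitrary properties of the generated language. Throughout, $C$ is a fixed typed alphabet and $n=|\Gamma|$.

\begin{theorem}\label{theorem:main}
Let $L_1,L_2\in\HRL(C)$.
\begin{enumerate}
\item If $\pi(L_1)=\pi(L_2)$, then for every class $\K\subseteq\HRL(C)$ that separates $L_1$ and $L_2$, the problem $\Dec(\K)$ is \EXPTIME{}-hard and requires time $2^{\Omega(n)}$.
\item If $\pi(L_1)\ne\pi(L_2)$, then $\Dec(\K)$ is in \textup{P} for some class $\K\subseteq\HRL(C)$ that separates $L_1$ and $L_2$.
\end{enumerate}
\end{theorem}

Theorem~5 of \cite{Pshenitsyn} is the \EXPTIME{}-hardness in the case $L_2=L_1\cup\{Y\}$. The key to the general case is the following lemma.

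\begin{lemma}\label{lemma:mixing}
Let $\Delta$ be an HRG with terminal alphabet $C\cup\{z\}$, where $z\notin C$ has a nonempty type, and let $X,Y$ be partitions of this type. Obtain $L_X$ from $L(\Delta)$ by replacing every $z$-labelled hyperedge by $X$, and $L_Y$ by replacing every such hyperedge by $Y$. Obtain $L_{XY}$ by replacing each of them by $X$ or by $Y$, in all possible ways. These three languages belong to $\HRL(C)$.

If $\K$ separates $L_X$ and $L_Y$, then $\Dec(\K)$ is \EXPTIME{}-hard and requires time $2^{\Omega(n)}$, even for grammars promised to generate one of $L_X$, $L_Y$, $L_{XY}$.
\end{lemma}

\begin{proof}
The three languages are generated by adding to $\Delta$ the production $z\to X$, the production $z\to Y$, or both. Since $\K$ separates $L_X$ and $L_Y$, it separates $L_{XY}$ from one of them. The definition of $L_{XY}$ is symmetric in $X$ and $Y$, so assume that $\K$ separates $L_{XY}$ and $L_X$.

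Let $\A\in\E$. Put $\A'=\A$ if $L_{XY}\in\K$, and let $\A'$ be the complement of $\A$ otherwise. Given $x$, construct the switch $Z_x$ for $\A',X,Y$ by \cref{lemma:switch}. Let $\Gamma_x$ be the union of $\Delta$ and $Z_x$, with their nonterminals kept disjoint and with $z$ identified with the start symbol of $Z_x$. Different $z$-labelled hyperedges are rewritten independently. Hence $L(\Gamma_x)=L_{XY}$ if $x\in\A'$, and $L(\Gamma_x)=L_X$ otherwise. For both choices of $\A'$ we get
\[
x\in\A\iff L(\Gamma_x)\in\K.
\]
As $\Delta$ is fixed, $\Gamma_x$ is computed in polynomial time and $|\Gamma_x|\le c(|x|+1)$, where $c$ does not depend on $x$.

Every language in \EXPTIME{} reduces to one in $\E$ by padding, which gives \EXPTIME{}-hardness. For the time bound, take $\A=\A_0$. An algorithm for $\Dec(\K)$ with running time $O(2^{n/c})$ would contradict (F2).
\end{proof}

Let $B(H)$ be obtained from $H$ by identifying all its nodes; in particular, $B(H)=H$ if $V_H=\emptyset$. Up to isomorphism, $B(H)$ is determined by $\pi(H)$. Hence the language $B(L)=\{B(H)\mid H\in L\}$ is determined by $\pi(L)$.

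\begin{lemma}\label{lemma:collapse}
For every $L\in\HRL(C)$ there are $\Delta,X,Y$ as in \cref{lemma:mixing} with $L_X=L$ and $L_Y=B(L)$.
\end{lemma}

\begin{proof}
Let $z$ have the type $\{1,2\}$. Let $X$ be the partition of this type with two nodes, and $Y$ the one with a single node. Replacing an edge by $X$ deletes it, and replacing it by $Y$ contracts it.

Let $\Gamma$ generate $L$, with start symbol $S$, and let $\star$ be a fresh selector. The nonterminals of $\Delta$ are those of $\Gamma$, a new start symbol $S'$ of type $\type(S)$, and two copies $A^0,A^1$ of type $\type(A)\cup\{\star\}$ for every nonterminal $A$ of $\Gamma$. For each production $A\to D$ of $\Gamma$, form $D^+$ as follows. Add a node $h$ with $\ext(\star)=h$, add a $z$-labelled edge from every node of $D$ to $h$, and attach the selector $\star$ of every nonterminal hyperedge to $h$. The productions of $\Delta$ are:
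\begin{enumerate}
\item $A^0\to D^+$, with superscript $0$ on all nonterminal hyperedges;
\item $A^1\to D^+$, with superscript $1$ on one nonterminal hyperedge and $0$ on the others, for every choice of that hyperedge;
\item $A^1\to D^+$, with superscript $0$ on all nonterminal hyperedges and with $h$ identified with a node $v\in V_D$, for every choice of $v$;
\item $S'\to(S^1)^\bullet$, with $\star$ removed from the domain of the external function;
\item $S'\to S^\bullet$, together with all productions $A\to D$ of $\Gamma$ such that $V_D=\emptyset$.
\end{enumerate}

A derivation tree starting with (4) uses (3) exactly once. Such trees correspond to the derivation trees of $\Gamma$ with one selected node $v$ in one occurrence of a right-hand side. Let $H$ be the yield of this tree in $\Gamma$. In $\Delta$, all copies of $h$ are glued together, and their only identification with a node of $H$ is with the image of $v$. So the yield in $\Delta$ is $H$ with additional $z$-labelled edges, all ending at the image of $v$, at least one starting at each node of $H$. Deleting them gives $H$, and contracting them gives $B(H)$. Every member of $L$ that has a node occurs as such an $H$.

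The derivation trees starting with (5) yield exactly the members of $L$ without nodes. These have no $z$-labelled edges and satisfy $B(H)=H$.
\end{proof}

\begin{proof}[Proof of \cref{theorem:main}]
(1) We have $B(L_1)=B(L_2)$. Since $\K$ separates $L_1$ and $L_2$, it separates $L_i$ and $B(L_i)$ for some $i\in\{1,2\}$. Apply \cref{lemma:collapse} to $L_i$, and then \cref{lemma:mixing}.

(2) Choose a profile $(J,\mathbf v,\nu)$ that lies in exactly one of $\pi(L_1)$ and $\pi(L_2)$, and let $\K$ consist of the languages in which this profile occurs. Given $\Gamma$, first check that $\type(S)=J$. For every nonterminal, compute the set of pairs $(\Psi(G),\min(1,|V_G|))$ over all terminal hypergraphs $G$ derivable from it with $\Psi(G)\le\mathbf v$ coordinatewise. When a production is applied, the first coordinates add up and the second ones combine by taking the maximum. The number of possible pairs is a constant, and the hyperedges of a right-hand side can be processed one at a time. So the usual fixed-point iteration takes polynomial time. Accept if $(\mathbf v,\nu)$ is found for $S$.
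\end{proof}

\begin{remark}\label{remark:parikh}
Turn each production $A\to D$ into a context-free word production by listing the labels of the hyperedges of $D$, followed by a marker letter if $V_D\ne\emptyset$. The Parikh image of the resulting grammar and $\type(S)$ determine $\pi(L(\Gamma))$. So every problem $\Dec(\K)$ not covered by \cref{theorem:main}(1) is a problem about Parikh images of context-free grammars. Such a problem may of course be hard for other reasons.
\end{remark}

\subsection{String-Generating Grammars}

The language $B(L)$ usually contains graphs that are not string graphs. To stay among string graphs, we sort letters instead of gluing nodes.

\begin{theorem}\label{theorem:strings}
Let $L_1,L_2\in\HRL(C)$ be languages of string graphs with the same set of Parikh vectors. If $\K$ separates them, then $\Dec(\K)$ is \EXPTIME{}-hard and requires time $2^{\Omega(n)}$, even for grammars promised to be string-generating.
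\end{theorem}

\begin{proof}
Let $a_1,\dots,a_p$ be the labels of type $\{1,2\}$. For a word $w$ with $n_i$ occurrences of $a_i$, put $\overline w=a_1^{n_1}\dots a_p^{n_p}$. For a language $L$ of string graphs, put $\overline L=\{\SG(\overline w)\mid\SG(w)\in L\}$. Then $\overline{L_1}=\overline{L_2}$, so $\K$ separates $L$ and $\overline L$ for some $L\in\{L_1,L_2\}$. This $L$ is nonempty. By \cref{lemma:mixing}, it suffices to find $\Delta,X,Y$ such that $L_X=L$, $L_Y=\overline L$, and $L_{XY}$ consists of string graphs.

Let $z$ have the type $[6]$. The partition $X$ has three nodes, with the selector sets $\{1,3\}$, $\{2,4\}$, $\{5,6\}$. The partition $Y$ has three nodes, with the selector sets $\{1,2\}$, $\{3,5\}$, $\{4,6\}$.

Take a grammar for $L$ with start symbol $S$. Give each nonterminal fresh selectors $\mathit{in}_i,\mathit{out}_i$ for $i\in[p]$. For every right-hand side and every $i$, list the hyperedges that are nonterminal or labelled $a_i$ as $e_1,\dots,e_l$. Add fresh nodes $y_0,\dots,y_l$, and put $\ext(\mathit{in}_i)=y_0$ and $\ext(\mathit{out}_i)=y_l$. Then treat each $e_j$ as follows.
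\begin{itemize}
\item If $e_j$ is nonterminal, attach its selectors $\mathit{in}_i$ and $\mathit{out}_i$ to $y_{j-1}$ and $y_j$.
\item If $e_j$ is an $a_i$-labelled edge from $u$ to $v$, reattach it to fresh nodes $u',v'$, and add a $z$-labelled hyperedge attached to $(u,v,u',v',y_{j-1},y_j)$. Call $(u,v)$ the \emph{first slot} and $(y_{j-1},y_j)$ the \emph{second slot} of this edge.
\end{itemize}
Finally, add a start symbol of type $\{1,2\}$. Its right-hand side has nodes $o_0,\dots,o_{p+1}$, with $\ext(1)=o_0$ and $\ext(2)=o_{p+1}$, and one $S$-labelled hyperedge attached by
\[
1\mapsto o_0,\qquad 2\mapsto o_1,\qquad \mathit{in}_i\mapsto o_i,\qquad \mathit{out}_i\mapsto o_{i+1}.
\]
This defines $\Delta$.

By induction on derivation trees, the nodes added for the index $i$ form a path of slots from $\mathit{in}_i$ to $\mathit{out}_i$, consisting of the second slots of all $a_i$-labelled edges. Consider a derivation tree whose original yield is $\SG(w)$. In $\Delta$, the slots of its yield form a single path of length $2|w|$ between the two external nodes. The first slots come first, in the order of $w$. They are followed by the second slots of the $a_1$-labelled edges, then by those of the $a_2$-labelled edges, and so on. The only nodes off this path are the nodes $u',v'$.

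Replacing a $z$-labelled hyperedge by $X$ puts its edge into the first slot and contracts the second slot. Replacing it by $Y$ puts the edge into the second slot and contracts the first. Thus every combination of choices gives a string graph. Choosing $X$ everywhere gives $\SG(w)$, and choosing $Y$ everywhere gives $\SG(\overline w)$.
\end{proof}

\subsection{Non-Parikh Classes}

First, the time bound in \cref{theorem:main,theorem:strings} is attained.

\begin{corollary}\label{corollary:fixed}
For every fixed hypergraph $H$ with at least one node, deciding whether $H\in L(\Gamma)$ is possible in time $2^{O(n)}$ and requires time $2^{\Omega(n)}$. The same holds for string-generating grammars if $H=\SG(w)$ and $w$ contains two different letters.
\end{corollary}

\begin{proof}
The upper bound is \cref{theorem:upper}. The class of languages containing $H$ separates $\{H\}$ and $\{H'\}$, where $H'$ is $H$ with an extra isolated node, so \cref{theorem:main} applies. In the second case, let $H'=\SG(w')$ for a rearrangement $w'\ne w$ of $w$, and use \cref{theorem:strings}.
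\end{proof}

The remaining examples are unaffected by adding one hypergraph to a language, so they are outside the scope of \cite[Theorem~5]{Pshenitsyn}.

\begin{corollary}\label{corollary:finiteness}
Deciding whether an HRG generates a finite language is \EXPTIME{}-complete.
\end{corollary}

\begin{proof}
The language of all hypergraphs of type $\emptyset$ with at least one node and no hyperedges is in $\HRL(C)$. It is infinite and has the same set of profiles as any of its one-element subsets. This gives hardness.

For the upper bound, forget the external function of the generated hypergraphs, which does not affect finiteness. An HRG whose start symbol has the empty type can be converted into an equivalent repetition-free one \cite[Theorem~3.15]{Engelfriet97}, and this takes exponential time \cite[proof of Theorem~1]{Pshenitsyn}. For the new grammar, the number of nodes and hyperedges of a yield is the total number of non-external nodes and terminal hyperedges in the right-hand sides used. Hence its language is finite iff a one-letter context-free grammar counting these items generates a finite language. The latter is decidable in time polynomial in the size of that grammar.
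\end{proof}

\begin{corollary}\label{corollary:bounded}
Let $C$ consist of one edge label. It is \EXPTIME{}-hard, and requires time $2^{\Omega(n)}$, to decide whether the graphs generated by an HRG have bounded degree. The same is true for bounded pathwidth and for a bounded number of connected components.
\end{corollary}

\begin{proof}
The languages of all paths, of all stars and of all rooted trees, taken with the empty type and with edges directed away from the root, belong to $\HRL(C)$ and have the same set of profiles. Degree is bounded on paths but not on stars. Pathwidth is bounded on paths but not on trees. For components, use the languages from the proof of \cref{corollary:finiteness}.
\end{proof}

\subsection{Repetition-Free Grammars}

For repetition-free grammars, no condition on a pair of languages can force all separating classes to be hard.

\begin{proposition}\label{proposition:repetition-free}
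Any two distinct languages in $\HRL(C)$ are separated by a class $\K$ for which $\Dec(\K)$ is in \textup{P} on repetition-free grammars.
\end{proposition}

\begin{proof}
Let $H$ belong to exactly one of the languages, and let $\K$ consist of the languages containing $H$. In a repetition-free grammar, a right-hand side with more than $|V_H|$ nodes cannot occur in a derivation of $H$. Neither can a nonterminal with more than $|V_H|$ selectors. After these are discarded, the width is at most the constant $|V_H|$, and \cref{theorem:upper} gives polynomial time.
\end{proof}

So an additional hypothesis on $\K$ is needed, and we use the one introduced in \cite{Pshenitsyn}. A \emph{patch family} $\Patch$ is a polynomial-time computable sequence of hypergraphs $\Patch_k$ over $C$, for $k\ge1$, where $\Patch_k$ has the type $[k]$ and an injective external function. Let $O_k$ be the one-node partition of type $[k]$. Consider the least equivalence relation on hypergraphs over $C$ that relates $G[e/\Patch_k]$ to $G[e/O_k]$ whenever $e$ has the type $[k]$ and all other hyperedges of $G$ have labels in $C$. A class $\K$ is \emph{$\Patch$-invariant} if it does not separate languages in $\HRL(C)$ that meet the same equivalence classes. An HRG is \emph{apex} if no nonterminal hyperedge of a right-hand side is attached to an external node.

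\begin{corollary}\label{corollary:patch}
If $\K$ is non-Parikh and $\Patch$-invariant for some patch family $\Patch$, then $\Dec(\K)$ is \EXPTIME{}-hard for apex repetition-free HRGs.
\end{corollary}

\begin{proof}
By \cite[Lemma~4]{Pshenitsyn}, every HRG over $C$ can be converted in polynomial time into an apex repetition-free HRG whose language meets the same equivalence classes. Compose this conversion with the reduction from \cref{theorem:main}.
\end{proof}

This extends \cite[Theorem~6]{Pshenitsyn}. For example, if the patches are complete graphs, then equivalent graphs have equally many connected components. So deciding whether the number of components is bounded is \EXPTIME{}-hard even for apex repetition-free grammars.

\section{Discussion and Conclusion}\label{section:conclusion}

For HRGs with repetitions, the set of profiles is exactly the information about the generated language on which tractable properties can depend. A property that depends on anything more requires time $2^{\Omega(n)}$, and this bound is attained. Uniform membership is harder by a logarithmic factor in the exponent, because a selector can then point to one of many nodes.

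Two questions remain open. First, the grammars in \cref{theorem:lower} are not string-generating, since a failed test glues two nodes of the path. For string-generating grammars we have a tight bound when the word is fixed. When the word is a part of the input, our results only place the complexity between $2^{\Omega(n)}$ and $2^{O(n\log n)}$. Second, we do not classify the properties of repetition-free grammars that are not patch-invariant. By \cref{proposition:repetition-free}, such a classification cannot be stated in terms of separated pairs of languages alone.

\end{document}
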